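\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\title{Approximate trace reconstruction of arbitrary graphs:\\ Optimal error and sample complexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A trace of an $n$-vertex graph is the unlabelled subgraph induced on a random set that keeps each vertex with probability $p$. Recovering a worst-case graph exactly is known to require exponentially many traces, already for $p=1/2$. We prove that recovering it approximately requires very few, with no assumption on the graph. In particular, 1) for fixed small $\eps$ and $pn\ge\log^3 n$, order $p^{-2}$ traces are necessary and sufficient to recover every graph up to $\eps n^2$ edge edits, so a bounded number suffices when $p$ is constant; 2) for $p\le 1/2$, the smallest worst-case number of edits attainable from polynomially many traces has order $n^2\min\{1,\log n/\sqrt{pn}\}$; 3) improving on this error by a large enough constant factor requires $n^{\Omega(\log n)}$ traces. The main tool is a comparison between graphs through a small family of test functions, indexed by a few anchor vertices.
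\end{abstract}

\section{Introduction}

This work concerns the recovery of a graph from random pieces that carry no vertex labels. The question has two origins. In combinatorics, the reconstruction conjecture of Kelly and Ulam asks whether a graph is determined by its vertex-deleted subgraphs, and \citet{Nydl} showed that the subgraphs on any fixed proportion $c<1$ of the vertices are not enough. In statistics and coding theory, trace reconstruction asks how many random subsequences determine a string \citep{Batu}, a number recently shown to be at most quasipolynomial \citep{BVW}.

\citet{MS22} joined the two by defining a trace of a graph as a random induced subgraph. They found a large gap between typical and worst-case graphs. For almost all graphs, order $p^{-2}\log n$ traces suffice, and \citet{MS24} extended this to $p\gg\log n/\sqrt n$ and to noisy edges. For arbitrary graphs, $\exp(\Omega(n))$ traces are necessary. Recent work on arbitrary graphs has therefore aimed at parameters, such as the number of edges or the degree sequence \citep{GGY}.

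For strings, a well-studied alternative is to tolerate a small error in edit distance. This was proposed by \citet{Mitz} and developed for structured strings by \citet{DRRS} and for random strings by \citet{CP} and \citet{CDLSS}. To our knowledge, no corresponding guarantee was available for arbitrary graphs. A solution should answer three questions:
\begin{enumerate}
\item \emph{Number of traces.} How many traces give a prescribed accuracy for every graph?
\item \emph{Size of the traces.} How small may $p$ be? When $p\ll n^{-1/2}$, two traces typically have no vertex in common and cannot be aligned with each other.
\item \emph{Attainable error.} What is the best accuracy that polynomially many traces can give?
\end{enumerate}

One could hope to use the counts of small subgraphs, which determine a graph in cut distance \citep{BCLSV}. This is too weak, since two independent random graphs are close in cut distance and yet differ in almost half of their pairs under every relabelling. One could also try to glue the traces together, as is done for random graphs. In an arbitrary graph, however, a trace may fit in many unrelated ways, and the true overlap of two traces need not be identifiable.

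We take a different route. We first prove that one trace distinguishes any two given graphs whose normalized edit distance exceeds a constant multiple of $\log n/\sqrt{pn}$ (Theorem~\ref{th:separation}), and that this rate cannot be improved (Theorem~\ref{th:hard}). We then show that a first batch of traces confines the unknown graph to a list which is short enough for a second batch to select from (Proposition~\ref{th:list}).

Several of our tools have close precedents. Describing vertices by their adjacencies to a few anchors goes back at least to \citet{AFK}. Comparing the distributions of these descriptions is the basis of the isomorphism testers of \citet{FM}, and \citet{DGNN} use anchors forming $\eps$-nets to bound edit distance through the Weisfeiler--Leman algorithm. In those works one may query the graphs or select their vertices, whereas a trace permits neither. Our multiscale matching is the usual one in bounds for empirical Wasserstein distances \citep{Dudley,WB}, the selection step is a Scheff\'e tournament \citep{DL}, and the lower bound hides parities in the manner of \citet{CFI}.

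Our contributions are thus i) the sharp scale of edit distance that is visible in a trace (Section~\ref{sec:metric}); ii) the optimal number of traces at fixed accuracy, and the optimal accuracy from polynomially many traces (Section~\ref{sec:sample}); iii) estimators attaining these bounds for every graph (Section~\ref{sec:estimators}). All proofs are in the appendix.

\section{Background and main definition}

Graphs are simple and, unless they are traces, have vertex set $[n]=\{1,\dots,n\}$ with $n\ge2$. We write $G[S]$ for the subgraph induced on $S$. For graphs $G,H$ with adjacency matrices $A,B$, let
\[
d(G,H)=\min_{\sigma}\frac1{n^2}\,\#\{(u,v)\in[n]^2: A(u,v)\ne B(\sigma u,\sigma v)\},
\]
where $\sigma$ ranges over the permutations of $[n]$. This is a metric on isomorphism classes, and $n^2d(G,H)/2$ is the least number of edge insertions and deletions that make $G$ isomorphic to $H$.

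\begin{definition}
Let $p\in(0,1]$. A \emph{sample} is a random set $S\subseteq[n]$ that contains each vertex independently with probability $p$. A \emph{trace} $T(G)$ is the isomorphism class of $G[S]$.
\end{definition}

Throughout, $k=pn$ is the expected size of a trace and $L=\log n$ is the natural logarithm. The values of $n$ and $p$ are known.

\begin{definition}
The \emph{sample complexity} $\cN(n,p,\eps)$ is the least $N$ for which some estimator $\hat G$, based on $N$ independent traces, satisfies
\[
\Prob\big(d(G,\hat G)\le\eps\big)\ge 2/3\qquad\text{for every graph $G$ on $[n]$.}
\]
\end{definition}

\section{Metric properties of traces}\label{sec:metric}

In this section we compare the edit distance between two graphs with the distance between the laws of their traces. The first result says that graphs far apart have almost disjoint sets of likely traces.

\begin{theorem}\label{th:separation}
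There is an absolute constant $C_0$ with the following property. If $s\ge0$ and
\[
d(G,H)>C_0\,\frac{\log n+\sqrt s}{\sqrt k},
\]
then there are disjoint sets $\cA,\cA'$ of unlabelled graphs such that $\Prob(T(G)\in\cA)\ge1-e^{-s}$ and $\Prob(T(H)\in\cA')\ge1-e^{-s}$.
\end{theorem}

The rate has a simple explanation. Two vertices with the same adjacencies to $t$ suitable anchors have neighbourhoods that differ on a fraction $O(L/t)$ of the graph. There are only $n^{2t}$ ways to place $t$ anchors in both graphs, so a sample verifies all the corresponding comparisons at once, with error $O(\sqrt{tL/k})$. Summing the product of these quantities over dyadic $t\ge L$ gives $L/\sqrt k$. The next result shows that nothing is lost in this computation.

\begin{theorem}\label{th:hard}
There are absolute constants $c,n_0>0$ such that, for all $n\ge n_0$ and $p\le1/2$, some graphs $G,H$ satisfy
\[
d(G,H)>c\min\Big\{1,\frac{\log n}{\sqrt k}\Big\},\qquad \mathrm{TV}\big(T(G),T(H)\big)\le e^{-c\log^2n},
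\]
where $\mathrm{TV}$ is the total variation distance between the laws.
\end{theorem}

We shall also need tests that remain valid when the unknown graph is only close to one of the two hypotheses.

\begin{proposition}\label{th:robust}
Let $0<\gamma\le1/40$, $k\ge20\gamma^{-4}\log^2n$ and $d(H_1,H_2)>900\gamma$. There are disjoint sets $\cA_1,\cA_2$ of unlabelled graphs such that, for $i=1,2$ and every $G$ with $d(G,H_i)\le\gamma/16$,
\[
\Prob\big(T(G)\in\cA_i\big)\ge1-e^{-\gamma^2k/2}.
\]
\end{proposition}

\section{Sample complexity}\label{sec:sample}

A given pair of vertices appears in a trace with probability $p^2$. Thus order $p^{-2}$ traces would be needed even if the vertices were labelled. We prove that, at fixed accuracy, the absence of labels costs only a constant factor.

\begin{theorem}\label{th:fixed}
For every $\eps\in(0,1]$ there is $C_\eps$ such that, whenever $k\ge C_\eps\log^2n$,
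\[
\cN(n,p,\eps)\le\frac{C_\eps}{p^2}\bigg(1+\sqrt{\frac{\log^3n}{k}}\bigg).
\]
Conversely, if $\eps\le1/10$ and $n$ exceeds an absolute constant, then $\cN(n,p,\eps)\ge p^{-2}/8$ for every $p$.
\end{theorem}

In particular $\cN(n,p,\eps)=\Theta_\eps(p^{-2})$ for $\eps\le1/10$ and $k\ge\log^3n$. For $p=1/2$ the number of traces is bounded independently of $n$, in contrast with the $\exp(\Omega(n))$ traces needed for exact reconstruction. We now let the accuracy depend on $n$.

\begin{theorem}\label{th:accuracy}
There are absolute constants $c,C,n_0>0$ such that the following hold.
\begin{itemize}
\item[(a)] If $C\log n/\sqrt k\le\eps\le1$, then $\cN(n,p,\eps)\le C p^{-2}\eps^{-2}\log^2n\le n^2$.
\item[(b)] If $n\ge n_0$, $p\le1/2$ and $\eps\le c\min\{1,\log n/\sqrt k\}$, then $\cN(n,p,\eps)\ge n^{c\log n}$.
\end{itemize}
\end{theorem}

This answers the second and third questions together. For small $\eps$, polynomial sample complexity begins when the traces have order $\eps^{-2}\log^2n$ vertices. For $p=1/2$, polynomially many traces recover every graph up to order $n^{3/2}\log n$ edits, and they cannot do better.

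\section{Construction of the estimators}\label{sec:estimators}

Both estimators use a first batch of traces to produce a list of candidates, and a second batch to choose among them. The choice is made by the following lemma.

\begin{lemma}\label{th:selection}
Let $\cL$ be a finite set of graphs, $\eps>0$ and $s\ge3$. Suppose that each pair $H,H'\in\cL$ with $d(H,H')>\eps$ is given disjoint sets $\cA(H,H')$ and $\cA(H',H)$ of unlabelled graphs. There is an estimator using $\lceil4(\log|\cL|+3)/s\rceil$ traces with the following property. If $H^*\in\cL$ satisfies
\[
\Prob\big(T(G)\in\cA(H^*,H')\big)\ge1-e^{-s}\quad\text{for all $H'\in\cL$ with $d(H^*,H')>\eps$,}
\]
then its output is within distance $\eps$ of $H^*$ with probability at least $1-e^{-3}$.
\end{lemma}

The obvious list is obtained by guessing the label of every vertex of every trace. It suffices for Theorem~\ref{th:accuracy}, but it costs a factor $n$ per vertex. Theorem~\ref{th:fixed} needs a list that costs a bounded factor per vertex. We obtain it by guessing very few labels, and by proving that all typical ways of completing the guess give nearly the same graph.

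\begin{proposition}\label{th:list}
For every $\gamma\in(0,1]$ there is $C_\gamma$ such that the following holds when $k\ge C_\gamma\log^2n$. From at most $C_\gamma p^{-2}$ traces of $G$ one can compute a set $\cL$ of graphs with
\[
\log|\cL|\le C_\gamma\,\frac{k}{p^2}\bigg(1+\sqrt{\frac{\log^3n}{k}}\bigg)
\]
which, with probability at least $5/6$, contains a graph within distance $4\gamma$ of $G$.
\end{proposition}

\section*{Limitations}

The results concern the number of traces only. The estimators use exhaustive search, and we have not tried to make the constants small. When $k$ lies between $\log^2n$ and $\log^3n$, the two bounds of Theorem~\ref{th:fixed} differ by a factor that can be as large as $\sqrt{\log n}$. We determine the smallest error attainable with polynomially many traces, but not the exact dependence of the sample complexity on $\eps$. Finally, the error is measured on the scale $n^2$, which says little about very sparse graphs, and we do not treat noise on the edges.

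\appendix
\section{Proofs}

\subsection*{Two preliminary estimates}

For $f:[n]\to[0,1]$ and $S\subseteq[n]$ put
\[
Pf=\frac1n\sum_{u\in[n]}f(u),\qquad P_Sf=\frac1k\sum_{u\in S}f(u).
\]
We call $S$ \emph{$\xi$-accurate} for $f$ if $|P_Sf-Pf|\le\sqrt{2\xi Pf}+\xi$. By Bernstein's inequality \citep[Theorem 2.10]{BLM}, a sample fails to be $\xi$-accurate for a given $f$ with probability at most $2e^{-k\xi}$. We always have $\xi\le1/36$. Since $\sqrt{2\xi Pf}\le Pf/2+\xi$, accuracy implies
\begin{equation}\label{eq:acc}
Pf\le2P_Sf+4\xi,\qquad P_Sf\le2Pf+2\xi,\qquad|P_Sf-Pf|\le3\sqrt\xi.
\end{equation}
In particular, accuracy for the constant $1$ gives $k/2\le|S|\le2k$.

Consider two graphs with adjacency matrices $A$ and $B$, and a permutation $\sigma$. Define
\begin{gather*}
z_{w,w'}(y)=\one\{B(w,y)\ne B(w',y)\},\\
e_\sigma(u,v)=\one\{A(u,v)\ne B(\sigma u,\sigma v)\},\qquad r_\sigma(u)=P\big(e_\sigma(u,\cdot)\big).
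\end{gather*}
Let $\cF_\sigma$ consist of $1$, $r_\sigma$, all $e_\sigma(u,\cdot)$ and all $z_{w,w'}\circ\sigma$. Let $\cF'$ consist of $1$ and all $z_{w,w'}$. Each family has at most $2n^2$ members. For a bijection $\phi:S\to S'$ set
\[
m(\phi)=\frac1{k^2}\#\{(x,y)\in S^2:A(x,y)\ne B(\phi x,\phi y)\},\qquad
\Delta(\phi,\sigma)=\frac1k\sum_{x\in S}P_{S'}(z_{\phi x,\sigma x}).
\]

\begin{lemma}\label{th:completion}
If $S$ is $\xi$-accurate for all of $\cF_\sigma$ and $S'$ for all of $\cF'$, then the distance between the two graphs is at most $4m(\phi)+20\Delta(\phi,\sigma)+100\xi$.
\end{lemma}

\begin{proof}
For $x,y\in S$ we pass from $B(\phi x,\phi y)$ to $B(\sigma x,\sigma y)$ one argument at a time:
\[
e_\sigma(x,y)\le\one\{A(x,y)\ne B(\phi x,\phi y)\}+z_{\phi x,\sigma x}(\phi y)+z_{\phi y,\sigma y}(\sigma x).
\]
Sum over $x,y$ and divide by $k^2$. The first two terms give $m$ and $\Delta$. For every $z=z_{w,w'}$ we have $P(z\circ\sigma)=Pz$, so \eqref{eq:acc} gives $P_S(z\circ\sigma)\le2Pz+2\xi\le4P_{S'}z+10\xi$. The third term therefore gives at most $4\Delta+20\xi$, and
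\[
E:=\frac1{k^2}\sum_{x,y\in S}e_\sigma(x,y)\le m+5\Delta+20\xi.
\]
Applying \eqref{eq:acc} to $r_\sigma$ and to each row of $e_\sigma$ yields $Pr_\sigma\le2P_Sr_\sigma+4\xi\le4E+20\xi$. The distance is at most $Pr_\sigma$.
\end{proof}

\subsection*{Proof of Theorem~\ref{th:separation}}

We prove the result with $C_0=23000$. Let $\delta=(L+\sqrt s)/\sqrt k$. As $d\le1$, we may assume $\delta\le1/1440$, which also gives $L\ge1$. Let $J$ be the least integer with $2^{-J}\le\delta$, so that $J+1\le2^J\le2/\delta\le n$. For $0\le j\le J$ put
\[
t_j=2^j\lceil4L\rceil,\qquad\xi_j=20\cdot2^j\delta^2.
\]
Then $\xi_J\le40\delta\le1/36$ and $k\xi_j\ge2t_jL+10L+s$. Let $A,B$ be the adjacency matrices of $G,H$.

\emph{Step 1: a permutation for each choice of anchors.} Fix $a,b\in[n]^{t_J}$ and define the profiles
\[
\alpha_j(u)=(A(u,a_i))_{i\le t_j},\qquad\beta_j(w)=(B(w,b_i))_{i\le t_j}.
\]
Let $\tau_j$ be the total variation distance between the laws of $\alpha_j$ and $\beta_j$ at a uniform vertex. Let $E_j$ be the set of profiles that are more frequent under $\alpha_j$ than under $\beta_j$. The functions $f_j=\one\{\alpha_j\in E_j\}$ and $g_j=\one\{\beta_j\in E_j\}$ satisfy $\tau_j=Pf_j-Pg_j$, and depend only on the first $t_j$ entries of $a$ and $b$.

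For $j=J,J-1,\dots,0$ in turn, match as many unmatched vertices $u$ of $G$ as possible with unmatched vertices $w$ of $H$ satisfying $\alpha_j(u)=\beta_j(w)$. Complete this to a permutation $\sigma=\sigma_{a,b}$, making all choices by a fixed rule. After stage $j$, every matched pair agrees at level $j$, and each profile of that level is exhausted in one of the two graphs. Hence $U_j=\{u:\alpha_j(u)\ne\beta_j(\sigma u)\}$ has at most $n\tau_j$ elements.

Put $h(u)=2^{-j}$, where $j$ is the largest level with $u\notin U_j$, and $h(u)=1$ if there is no such level. Then $h\le2^{-J}+\sum_j2^{1-j}\one_{U_j}$, so
\begin{equation}\label{eq:h}
Ph\le\delta+\sum_{j=0}^J2^{1-j}\tau_j.
\end{equation}

\emph{Step 2: good samples.} Call $S$ good for $G$ if, for all $a,b$, it is $\xi_j$-accurate for $f_j$ at each level $j$, and $\xi_J$-accurate for $h$ and $\cF_\sigma$. Call $S'$ good for $H$ if, for all $a,b$, it is $\xi_j$-accurate for $g_j$ at each level, and $\xi_J$-accurate for $\cF'$. In either case at most $4n^{2t_j+2}$ functions are tested at level $j$. A sample is thus not good with probability at most
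\[
\sum_{j=0}^J8n^{2t_j+2}e^{-k\xi_j}\le8n^{-7}e^{-s}\le e^{-s}.
\]
Let $\cA$ and $\cA'$ be the sets of isomorphism classes of $G[S]$ and $H[S']$ for good $S$ and $S'$. Suppose that they intersect, so that there is an isomorphism $\phi:G[S]\to H[S']$ with both sets good. It suffices to deduce that $d(G,H)\le C_0\delta$.

\emph{Step 3: anchors inside the trace.} Draw $a_1,\dots,a_{t_J}$ independently and uniformly from $S$, and put $b_i=\phi a_i$. If $z_{w,w'}=1$ on more than a fraction $2^{-j}$ of $S'$, then it vanishes at $b_1,\dots,b_{t_j}$ with probability at most $\exp(-2^{-j}t_j)\le n^{-4}$. There are at most $n^3$ triples $(w,w',j)$. We can therefore fix anchors such that, for all of these triples,
\begin{equation}\label{eq:net}
\beta_j(w)=\beta_j(w')\quad\Longrightarrow\quad P_{S'}(z_{w,w'})\le2\cdot2^{-j}.
\end{equation}
Goodness concerns all $a,b$ simultaneously, so it applies to these anchors.

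\emph{Step 4: summing over the levels.} Since $\phi$ is an isomorphism, $\alpha_j(x)=\beta_j(\phi x)$ for every $x\in S$. Thus $P_Sf_j=P_{S'}g_j$, and \eqref{eq:acc} gives $\tau_j\le6\sqrt{\xi_j}\le27\cdot2^{j/2}\delta$. By \eqref{eq:h}, $Ph\le186\delta$.

If $x\in S\setminus U_j$, then $\beta_j(\phi x)=\beta_j(\sigma x)$. By \eqref{eq:net} and $|S'|\le 2k$, we get $P_{S'}(z_{\phi x,\sigma x})\le2h(x)$ for all $x\in S$. Hence
\[
\Delta(\phi,\sigma)\le2P_Sh\le4Ph+4\xi_J\le904\delta.
\]
As $m(\phi)=0$, Lemma~\ref{th:completion} gives $d(G,H)\le20\cdot904\delta+4000\delta\le C_0\delta$.

\subsection*{Proof of Theorem~\ref{th:hard}}

Let $m=\lfloor(\log_2n)/16\rfloor$, $K=2^{20}$ and $M=Km^2$. Fix $\zeta\in(0,1)$ with $(eK/\zeta)^{2\zeta}\le2^{1/16}$, and put $\ell=\lceil\zeta m^2\rceil$. Throughout, $n$ exceeds a large absolute constant.

\emph{Step 1: a family of rank-one matrices.} We claim that there are $u_c,v_c\in\F_2^m$, for $c\in[M]$, such that the $u_c$ are distinct and any $\ell$ of the matrices $v_cu_c^\top$ are linearly independent. Choose all the vectors independently and uniformly. The $u_c$ are distinct with probability tending to $1$.

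Consider a set $I$ of $j$ indices and let $j'=\min\{j,m\}$. Given that $(u_c)_{c\in I}$ has rank $q$, the sum $\sum_{c\in I}v_cu_c^\top$ vanishes with probability $2^{-mq}$. If $q\le j'/2$, then at least $j'/2$ of the first $j'$ vectors lie in the span of their predecessors, which has dimension at most $m/2$. This has probability at most $2^{j'}2^{-mj'/4}$. Thus the sum vanishes with probability at most
\[
2^{j'-mj'/4}+2^{-mj'/2}\le2^{-mj'/8}.
\]
The sum of these bounds over all $I$ with $1\le|I|\le\ell$ is at most
\[
\sum_{j=1}^m(M2^{-m/8})^j+(eM/\ell)^\ell\,2^{-m^2/8}\le o(1)+2^{-m^2/16}.
\]
This proves the claim. In particular all $u_c,v_c$ are nonzero. For an $m\times m$ matrix $\Theta$ over $\F_2$, define $w(\Theta)=(\langle v_c,\Theta u_c\rangle)_{c\in[M]}$. If $\Theta$ is uniform, any $\ell$ coordinates of $w(\Theta)$ are independent and uniform.

\emph{Step 2: the graphs.} Let $X=(\F_2^m)^4$, of size $Q=2^{4m}\le n^{1/4}$, with the nondegenerate alternating form
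\[
\omega(x,y)=\langle x_1,y_3\rangle+\langle x_3,y_1\rangle+\langle x_2,y_4\rangle+\langle x_4,y_2\rangle.
\]
The bijections $F_\Theta(x)=(x_1,\,x_2+\Theta x_1,\,x_3+\Theta^\top x_4,\,x_4)$ preserve $\omega$. The blocks $X_c=\{x:x_1=u_c\}$ are disjoint and have $2^{3m}$ elements each. The function $\chi_c(x)=(-1)^{\langle v_c,x_2\rangle}\one_{X_c}(x)$ has sum zero and satisfies $\chi_c\circ F_\Theta=(-1)^{w_c(\Theta)}\chi_c$.

Choose an absolute constant $c_1>0$ with $\sqrt{e^{c_1}-1}\le\zeta/(e^2K)$, and put
\[
\eta=\min\Big\{1,\sqrt{\frac{c_1M}{k}}\Big\},\quad r=\Big\lfloor\frac n{2Q}\Big\rfloor,\quad r'=\Big\lfloor\frac n{4M2^{3m}}\Big\rfloor,\quad h=\lfloor\eta r'\rfloor.
\]
Then $rQ\ge n/4$ and $n/8\le M2^{3m}r'\le n/4$. Since $\eta\ge n^{-1/2}$, we also have $h\ge\eta r'/2$. For $b\in\F_2^M$ define
\[
\nu_b=r+\sum_{c=1}^M\big(r'\one_{X_c}+(-1)^{b_c}h\chi_c\big)+r_0\one_{\{0\}},\qquad r_0=n-rQ-M2^{3m}r'\ge0.
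\]
This function has sum $n$ and is everywhere at least $r$. Let $G_b$ have $\nu_b(x)$ vertices of each type $x\in X$, with vertices of types $x,y$ adjacent exactly when $\omega(x,y)=1$. Since $\nu_b\circ F_\Theta=\nu_{b+w(\Theta)}$, the graphs $G_b$ and $G_{b+w(\Theta)}$ are isomorphic.

\emph{Step 3: the traces have almost the same law.} We first note that, for integers $0\le D\le R$ with $R\ge1$,
\begin{equation}\label{eq:chi}
1+\chi^2\big(\mathrm{Bin}(R-D,p)\,\big\|\,\mathrm{Bin}(R,p)\big)\le\exp(2pD^2/R).
\end{equation}
Indeed, the first law is that of the size of a sample of $[R]$ conditioned to avoid a uniform $D$-subset $I$. The likelihood ratio of this set with respect to an ordinary sample has second moment $\mathbb E(1-p)^{-|I\cap I'|}$, where $I'$ is an independent copy of $I$. Expanding over the subsets of $I\cap I'$ bounds it by $(1+\frac p{1-p}\frac DR)^D$. Passing to the size of the set can only decrease the divergence, and $p\le1/2$, so \eqref{eq:chi} follows.

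A trace of $G_b$ is a function of the independent counts $\mathrm{Bin}(\nu_b(x),p)$, $x\in X$. Let $\mu_c^0,\mu_c^1$ be the laws of the counts in $X_c$ when $b_c=0,1$. Compare each of them with the law in which all multiplicities equal $r+r'+h$. Half of the multiplicities are smaller by $2h$, so \eqref{eq:chi} gives
\[
1+\chi^2\le\exp\big(4p\,2^{3m}h^2/r'\big)\le\exp(k\eta^2/M)\le e^{c_1}.
\]
As $\mathrm{TV}\le\frac12\sqrt{\chi^2}$, we obtain $\mathrm{TV}(\mu_c^0,\mu_c^1)\le\sqrt{e^{c_1}-1}\le\tau:=\ell/(e^2M)$. We may therefore write $\mu_c^i=(1-\tau)\mu_c+\tau\tilde\mu_c^i$, with $\mu_c$ independent of $i$. In other words, each block is \emph{revealed} independently with probability $\tau$, and only the counts in revealed blocks depend on $b$.

By Step 2, replacing $b$ with $b+w(\Theta)$ for a uniform $\Theta$ does not change the law of the trace. By Step 1, conditionally on any set of at most $\ell$ revealed blocks, the counts then have a law that does not depend on $b$. Consequently, for every $b$,
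\begin{equation}\label{eq:tv}
\mathrm{TV}\big(T(G_b),T(G_0)\big)\le\Prob\big(\mathrm{Bin}(M,\tau)\ge\ell\big)\le(eM\tau/\ell)^\ell=e^{-\ell}.
\end{equation}

\emph{Step 4: one of the graphs is far from $G_0$.} Let $\kappa=2^{-13}$ and suppose that $d(G_b,G_0)\le\kappa\eta$. Let $\pi$ be the joint law of the type of a uniform vertex of $G_b$ and the type of its image under an optimal bijection. Its marginals are $\nu_b/n$ and $\nu_0/n$. The function
\[
e(x,y)=\pi\{(x',y'):\omega(x,x')\ne\omega(y,y')\}
\]
has mean at most $\kappa\eta$ under $\pi$.

Draw $t=2^{14}m$ independent pairs from $\pi$, and let $\hat e$ be the empirical version of $e$. By Hoeffding's inequality and $2Q^2e^{-t/2048}<1$, some choice of the pairs gives $|\hat e-e|\le1/64$ on all of $X^2$. Put $\Gamma=\{\hat e\le1/32\}$. This set is determined by the $t$ pairs, so it has at most $Q^{2t}=2^{M/8}$ possible values as $b$ varies. Markov's inequality gives $\pi(\Gamma)\ge1-64\kappa\eta$.

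The set $\Gamma$ is the graph of a partial bijection. Indeed, if $x\ne\tilde x$, then $\omega(x,\cdot)$ and $\omega(\tilde x,\cdot)$ differ on $Q/2$ types, whose mass under either marginal is at least $rQ/(2n)\ge1/8$. Hence $e(x,y)+e(\tilde x,y)\ge1/8$, whereas $e\le3/64$ on $\Gamma$. The same argument applies to the second coordinate.

Define $\nu_\Gamma(x)=\nu_0(y)$ if $(x,y)\in\Gamma$, and $\nu_\Gamma(x)=0$ if there is no such $y$. Then $\sum_x\nu_\Gamma(x)\le n$ and $\sum_x\min\{\nu_b(x),\nu_\Gamma(x)\}\ge n\pi(\Gamma)$, so $\|\nu_b-\nu_\Gamma\|_1\le128\kappa\eta n$. If $b$ and $b'$ produce the same $\Gamma$ and differ in $j$ coordinates, then
\[
\frac{\eta n}{8M}\,j\le2h2^{3m}j=\|\nu_b-\nu_{b'}\|_1\le256\kappa\eta n,
\]
so $j\le M/4$. A Hamming ball of radius $M/4$ has at most $2^Me^{-M/8}$ points. The number of $b$ with $d(G_b,G_0)\le\kappa\eta$ is thus at most $2^{M/8}2^Me^{-M/8}<2^M$.

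Some $b$ therefore has $d(G_b,G_0)>\kappa\eta$. Together with \eqref{eq:tv} this proves the theorem, since $M$ and $\ell$ have order $\log^2n$.

\subsection*{Proof of Proposition~\ref{th:robust}}

Let $A,B$ be the adjacency matrices of $H_1,H_2$. Put $\xi=\gamma^2$ and $t=\lceil2L/\gamma^2\rceil$.

\emph{Step 1: the tests.} For $a,b\in[n]^t$ consider the cost
\[
c(u,w)=\frac1t\#\{i:A(u,a_i)\ne B(w,b_i)\},
\]
and fix a permutation $\sigma$ minimizing $Pc_\sigma$, where $c_\sigma(u)=c(u,\sigma u)$. By duality for the assignment problem, there are $f,g$ with $f(u)-g(w)\le c(u,w)$ and $Pf-Pg=Pc_\sigma$. We may take both with values in $[0,1]$. To see this, replace $g(w)$ by $\max_u(f(u)-c(u,w))$, shift both functions so that $\min g=0$, and replace $f(u)$ by $\min_w(g(w)+c(u,w))$.

Call $S$ good for $H_1$ if it is $\xi$-accurate for $f$, $c_\sigma$ and $\cF_\sigma$, for all $a,b$. Call $S'$ good for $H_2$ if it is $\xi$-accurate for $g$ and $\cF'$, for all $a,b$. Let $\cA_i$ consist of the graphs obtained from $H_i[S]$, with $S$ good for $H_i$, by changing at most $\gamma k^2/2$ entries of the adjacency matrix.

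\emph{Step 2: the probability of $\cA_i$.} Label $G$ so that the indicator $e$ of disagreement with $H_i$ has mean at most $\gamma/16$. Suppose that $S$ is good for $H_i$, and $\xi$-accurate for the rows of $e$ and for the function giving their means. By \eqref{eq:acc},
\[
\frac1{k^2}\sum_{x,y\in S}e(x,y)\le\frac\gamma4+8\gamma^2\le\frac\gamma2,
\]
so $G[S]\in\cA_i$. At most $5n^{2t+2}$ functions are involved. The failure probability is thus at most $10n^{2t+2}e^{-\gamma^2k}\le e^{-\gamma^2k/2}$, by the assumption on $k$.

\emph{Step 3: disjointness.} A common member of $\cA_1$ and $\cA_2$ gives good sets $S,S'$ and a bijection $\phi:S\to S'$ with $m(\phi)\le\gamma$. Draw the $a_i$ independently and uniformly from $S$, and put $b_i=\phi a_i$. The quantity $P_Sc(\cdot,\phi\,\cdot)$ has expectation $m(\phi)k/|S|\le2\gamma$, so it is at most $4\gamma$ with probability at least $1/2$. By Hoeffding's inequality, with probability at least $1-n^{-2}\ge3/4$ all $w,w'$ satisfy
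\[
\frac1{|S'|}\sum_{y\in S'}z_{w,w'}(y)\le\gamma+\frac1t\sum_{i=1}^tz_{w,w'}(b_i).
\]
Fix anchors with both properties. By \eqref{eq:acc} and duality,
\[
P_Sc_\sigma\le Pf-Pg+3\gamma\le P_Sf-P_{S'}g+9\gamma\le P_Sc(\cdot,\phi\,\cdot)+9\gamma\le13\gamma.
\]
For $x\in S$, the average of $z_{\phi x,\sigma x}$ over the $b_i$ is at most $c(x,\phi x)+c_\sigma(x)$. Hence $\Delta(\phi,\sigma)\le2(2\gamma+4\gamma+13\gamma)=38\gamma$. Lemma~\ref{th:completion} gives $d(H_1,H_2)\le4\gamma+760\gamma+100\gamma^2\le900\gamma$, a contradiction.

\subsection*{Proof of Lemma~\ref{th:selection}}

Let $N$ be the number of traces. Say that $H$ beats $H'$ if more than half of the traces lie in $\cA(H,H')$. Output any $H\in\cL$ that beats every $H'\in\cL$ at distance greater than $\eps$ from it, and an arbitrary graph if there is none.

The probability that $H^*$ fails to beat a given such $H'$ is at most $2^Ne^{-sN/2}\le e^{-sN/4}$. Thus $H^*$ is eligible with probability at least $1-|\cL|e^{-sN/4}\ge1-e^{-3}$. In that case every eligible graph is within $\eps$ of $H^*$, because two graphs cannot beat each other.

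\subsection*{Proof of Proposition~\ref{th:list}}

Put
\[
\Lambda=\frac{200}\gamma,\quad N=\Big\lceil\frac\Lambda{p^2}\Big\rceil,\quad\rho=\frac\gamma{8\Lambda},\quad\theta=\sqrt{\frac{24L}{\rho k}},\quad D=\Big\lceil\frac\theta p\Big\rceil.
\]
Taking $C_\gamma$ large, we may assume that $\theta\le1$, $N\le n^2$, $k\ge8\Lambda L$ and $n$ is large. Note that $D\le2/p\le Np/2$.

\emph{Step 1: explanations.} Take $N$ traces and number their vertices by a fixed rule. We call these vertices \emph{positions}. An \emph{explanation} consists of a graph $H$ on $[n]$, a set $R\subseteq[n]$, and for each $j$ an isomorphism $\iota_j$ from the $j$th trace onto an induced subgraph $H[S_j]$. A position $a$ of the $j$th trace is an \emph{occurrence} of the vertex $\iota_j(a)$, and occurrences are ordered by $j$.

A vertex $u$ is \emph{frequent} if it has at least $D$ occurrences. In that case, let $K_u$ be the set of vertices of $R$ that lie in at least one of the first $D$ sets $S_j$ containing $u$. The explanation is \emph{typical} if:
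\begin{itemize}
\item[(a)] $|S_j|\le2k$ for all $j$, and $\sum_j|S_j\cap R|\le20\theta Nk$;
\item[(b)] all but at most $\gamma n$ vertices lie in at least $Np/2$ of the sets $S_j$;
\item[(c)] any $\lceil Np/2\rceil$ of the sets $S_j$ cover all but at most $\gamma n$ vertices;
\item[(d)] for every frequent $u$, every $u'$ and every $j$, if the rows of $u$ and $u'$ in $H$ agree on $K_u\cap S_j$, then they differ on at most $\rho k$ vertices of $S_j$.
\end{itemize}

\emph{Step 2: the true explanation is typical.} Take $H=G$ with the true samples $S_j$, and let $R$ contain each vertex independently with probability $\theta$. By the Chernoff and Markov inequalities, (a) fails with probability at most $Ne^{-k/3}+1/20$, and (b) with probability at most $e^{-\Lambda/8}/\gamma\le1/20$.

For (c), a given collection of sets misses each vertex independently with probability at most $e^{-\Lambda/2}$. It therefore misses more than $\gamma n$ vertices with probability at most $2^ne^{-\gamma\Lambda n/2}\le e^{-n}$. The number of collections is at most $N^{Np}\le\exp(4\Lambda Ln/k)\le e^{n/2}$.

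For (d), fix $u,u',j$, and condition on $S_j$ and on which samples contain $u$. Suppose that $u$ is frequent. The vertices of $S_j\setminus\{u\}$ then belong to $K_u$ independently, each with probability at least $\theta(1-(1-p)^D)\ge\theta^2/2$. If the two rows differ on more than $\rho k$ vertices of $S_j$, at least $\rho k/2$ of these are different from $u$. They all avoid $K_u$ with probability at most $\exp(-\rho k\theta^2/4)=n^{-6}$. There are at most $n^4$ triples $(u,u',j)$.

Altogether, the true explanation is typical with probability at least $5/6$.

\emph{Step 3: the list.} Mark the first $D$ occurrences of each vertex, or all of them if there are fewer, and mark every occurrence of a vertex of $R$. The \emph{summary} of an explanation records the marked positions, their partition into classes according to the vertex they represent, and which classes represent vertices of $R$. For each summary that arises from a typical explanation, choose one such explanation and put its graph in $\cL$.

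To count these summaries, give each position one of four tags: unmarked, first of a class in $R$, first of a class outside $R$, or later member of a class. Then name the class of each later member, in at most $n$ ways. By (a) there are at most $2Nk$ positions, and the number of later members is at most
\[
(D-1)n+20\theta Nk\le21\theta Nk.
\]
Hence $|\cL|\le4^{2Nk}n^{21\theta Nk}$, which gives the stated bound. By Step 2, it remains to prove that two typical explanations with the same summary have graphs within distance $4\gamma$.

\emph{Step 4: comparing two explanations.} Distinguish the second explanation by primes, and let $A,A'$ be the two adjacency matrices. Relabel $H'$ so that $\iota_j$ and $\iota'_j$ agree on all marked positions. The two explanations then have the same frequent vertices and the same sets $K_u$, and $R\cap S_j=R'\cap S'_j$. Since they explain the same traces,
\begin{align}
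A(u,r)&=A'(u,r)&&\text{for frequent $u$ and $r\in K_u$,}\label{eq:known}\\
A(\iota_ja,r)&=A'(\iota'_ja,r)&&\text{for positions $a$ of trace $j$ and $r\in R\cap S_j$.}\label{eq:seen}
\end{align}

Fix $j$. For positions $a,b$ of this trace, write $x=\iota_ja$, $x'=\iota'_ja$, $y=\iota_jb$ and $y'=\iota'_jb$. If $x'$ is frequent, \eqref{eq:known} and \eqref{eq:seen} show that the rows of $x'$ and $x$ in $H$ agree on $K_{x'}\cap S_j$. By (d), we have $A(x',y)=A(x,y)$ for all but at most $\rho k$ positions $b$.

In the same way, if $y$ is frequent, the rows of $y$ and $y'$ in $H'$ agree on $K_y\cap S'_j$. Thus $A'(x',y')=A'(x',y)$ for all but at most $\rho k$ positions $a$. Moreover $A(x,y)=A'(x',y')$ always, as both equal the entry $(a,b)$ of the trace.

Chaining the three equalities, $A$ and $A'$ disagree on at most $2\rho k|S_j|\le4\rho k^2$ pairs of frequent vertices in $S'_j\times S_j$. Summed over $j$, this is at most $4\rho Nk^2\le8\rho\Lambda n^2=\gamma n^2$.

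Finally, we count the other pairs $(u,v)$. By (b) for the second explanation, all but $\gamma n$ vertices $u$ lie in at least $Np/2$ of the sets $S'_j$, and such $u$ are frequent. For each of them, (c) for the first explanation shows that the sets $S_j$ with $u\in S'_j$ cover all but $\gamma n$ vertices $v$. At most $\gamma n$ vertices $v$ are not frequent. So at most $3\gamma n^2$ pairs remain, and $d(H,H')\le4\gamma$.

\subsection*{Proof of Theorem~\ref{th:fixed}: the upper bound}

Let $\gamma=\eps/1000$, and apply Proposition~\ref{th:list} with parameter $\gamma/64$ to a first batch of traces. With probability at least $5/6$, the list contains some $H^*$ with $d(G,H^*)\le\gamma/16$.

Conditionally on this batch, apply Lemma~\ref{th:selection} to new traces, with threshold $900\gamma$, the sets of Proposition~\ref{th:robust}, and $s=\gamma^2k/2$. The hypotheses hold if $C_\eps$ is large. The output is within $901\gamma\le\eps$ of $G$ with probability at least $5/6-e^{-3}\ge2/3$. The bound on $\log|\cL|$ gives the stated number of traces.

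\subsection*{Proof of Theorem~\ref{th:fixed}: the lower bound}

Let $G$ be uniform among all graphs on $[n]$, take $N\le p^{-2}/8$ traces, and reveal their labels to the estimator. By Markov's inequality, with probability at least $3/4$ the number $U$ of unordered pairs contained in no sample is at least $\frac12\binom n2$.

Conditionally on the data, these pairs are independent fair bits. For a fixed estimate and a fixed permutation, they produce at most $n^2/20\le U/4$ disagreements with probability at most $e^{-U/8}$. A union bound over the $n!$ permutations gives $\Prob(d(G,\hat G)\le1/10)\le1/4+o(1)$. This is less than $2/3$ for large $n$.

\subsection*{Proof of Theorem~\ref{th:accuracy}}

\emph{Part (a).} Take $C\ge6C_0$, which forces $n$ to be large, and put $s=\eps^2k/(4C_0^2)$. Then $s\ge3$ and $C_0(L+\sqrt s)/\sqrt k\le\eps$.

Draw $N_1=\lceil4L/p^2\rceil$ traces. With probability at least $1-n^{-2}-1/20$, every pair of vertices lies in some sample and the traces have at most $20kN_1$ vertices in total. For each map from the vertices of the traces to $[n]$, form the graph in which two distinct vertices are adjacent if they are the images of adjacent vertices of some trace. On the event above, this list contains $G$ and has at most $n^{20kN_1}$ members. If the traces have more vertices than this, we stop and output any graph.

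Now apply Lemma~\ref{th:selection} to new traces, with $H^*=G$ and the sets of Theorem~\ref{th:separation}. This uses $O(kN_1L/s+1)=O(p^{-2}\eps^{-2}L^2)$ further traces, and the total failure probability is below $1/3$. The first inequality follows for $C$ large. The second follows from $p\ge C^2L^2/(\eps^2n)$.

\emph{Part (b).} Let $G,H$ be given by Theorem~\ref{th:hard}. If $2\eps<d(G,H)$, an estimator with accuracy $\eps$ tells the two graphs apart with probability at least $2/3$. The laws of $N$ traces are then at total variation distance at least $1/3$. By subadditivity, $N\cdot\mathrm{TV}(T(G),T(H))\ge1/3$, and the claim follows after decreasing $c$.

\end{document}
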